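\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.}\ }{\hfill $\square$\par\medskip}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\va}{va}
\newcommand{\F}{\mathbb F_2}

\begin{document}

\title{Inversion Diameter of Planar Graphs\\ beyond Acyclic Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To \emph{invert} a vertex set of an oriented graph is to reverse all arcs
inside it. The inversion diameter $\diam(I(G))$ is the number of inversions
needed, in the worst case, to pass from one orientation of $G$ to another.
Wang and Yang bounded it by $8$ for planar graphs, and by $7$ and $5$ for
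planar graphs of girth at least $4$ and $5$. We lower $8$ to $7$ for all
planar graphs of vertex arboricity at most $2$, and we lower the two girth
bounds to $5$ and $4$. Each of these three bounds is within one of the
optimum. By the recent proof of Barnette's conjecture, the bound $7$ covers
all $3$-colorable planar graphs. For arbitrary planar graphs the bound $8$ is
not improved.
\end{abstract}

\section{Introduction}

The \emph{inversion} of a vertex set $X$ in an oriented graph turns around the
arcs that have both ends in $X$ and keeps all other arcs. Belkhechine et
al.~\cite{BBBP10} studied how many inversions are needed to destroy all
directed cycles. Havet et al.~\cite{HHR26} asked how many are needed to reach
a prescribed orientation.

Their question concerns the \emph{inversion graph} $I(G)$, in which two
orientations of the labeled graph $G$ are adjacent if one inversion separates
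them. It has an algebraic form: $\diam(I(G))\le t$ exactly when, for every
$\pi:E(G)\to\F$, the equations
\begin{equation}\label{eq:rep}
\bm f(u)\cdot\bm f(v)=\pi(uv)\qquad(uv\in E(G))
\end{equation}
can be solved with vectors $\bm f(v)\in\F^t$.

For planar graphs, Havet et al.~\cite{HHR26} gave the upper bound $12$. Arana
et al.~\cite{ABBC} found a planar graph that needs $6$ inversions and a
triangle-free one that needs $4$, and they settled the case of girth at least
$7$. The best upper bounds so far for smaller girth are due to Wang and
Yang~\cite{WY26}. They proved $\diam(I(G))\le2\chi_a(G)-2$, where $\chi_a$ is
the acyclic chromatic number, and deduced the bound $8$ for planar graphs from
Borodin's theorem~\cite{Borodin79}. With the strong degeneracy
of~\cite{HHR26}, they also reached $7$, $5$, and $4$ for girth at least $4$,
$5$, and $6$.

The inequality $\diam(I(G))\le2\chi_a(G)-2$ is sharp~\cite{WWYL26,WY26}, and
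even bipartite planar graphs can have $\chi_a(G)=5$~\cite{KM76}. To go below
$8$ we therefore use a different decomposition. The \emph{vertex arboricity}
$\va(G)$ is the least number of induced forests that partition $V(G)$. It is
at most $3$ for planar graphs. Our first result is the following.

\begin{theorem}\label{thm:forests}
If $G$ is planar and $\va(G)\le2$, then $\diam(I(G))\le7$.
\end{theorem}

The example of Arana et al.~\cite{ABBC} that needs $6$ inversions is
$3$-degenerate, so it can be split greedily into two induced forests. Hence
the best constant in Theorem~\ref{thm:forests} is $6$ or $7$. The recent proof
of Barnette's conjecture~\cite{OpenAI26,Li26} yields the next statement, which
is the only one in this paper that depends on it.

\begin{theorem}\label{thm:3col}
If $G$ is planar and $3$-colorable, then $\diam(I(G))\le7$.
\end{theorem}

Under a girth condition we need no further hypothesis.

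\begin{theorem}\label{thm:girth4}
If $G$ is planar and has girth at least $4$, then $\diam(I(G))\le5$.
\end{theorem}

\begin{theorem}\label{thm:girth5}
If $G$ is planar and has girth at least $5$, then $\diam(I(G))\le4$.
\end{theorem}

Thus, for every $g\ge4$, the largest inversion diameter of a planar graph of
girth at least $g$ is now known to within one. Also, every planar graph of
maximum inversion diameter contains a triangle. Table~\ref{tab:bounds} compares
the old and new bounds.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
planar graphs & lower bound & previous upper bound & new upper bound\\
\hline
all & 6~\cite{ABBC} & 8~\cite{WY26} & --\\ \hline
$\va\le2$ & 6~\cite{ABBC} & 8~\cite{WY26} & 7\\ \hline
girth $\ge4$ & 4~\cite{ABBC} & 7~\cite{WY26} & 5\\ \hline
girth $\ge5$ & 3~\cite{HHR26} & 5~\cite{WY26} & 4\\ \hline
girth $\ge6$ & 3~\cite{HHR26} & 4~\cite{WY26} & --\\ \hline
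girth $\ge7$ & 3~\cite{HHR26} & 3~\cite{ABBC} & --\\ \hline
\end{tabular}
\caption{The largest inversion diameter in classes of planar graphs.}
\label{tab:bounds}
\end{table}

The statement one would most like to have is that every planar graph has
inversion diameter at most $6$. We neither prove nor refute it, and we do not
obtain $7$ for all planar graphs. A planar graph that needs $8$ inversions, if
there is one, must have vertex arboricity $3$ and chromatic number $4$. Every
planar graph splits into two induced subgraphs whose only cycles are triangles
(see~\cite{KRU24}), but each such triangle imposes an extra equation that our
method does not handle.

Section~\ref{sec:prelim} recalls the results we quote and proves a structural
lemma on triangulations with two kinds of edges. Section~\ref{sec:forests}
contains the proofs of Theorems~\ref{thm:forests} and~\ref{thm:3col}.
Section~\ref{sec:girth} treats girth five and then girth four. None of our
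arguments uses a computer.

\paragraph{Notation.} Graphs are finite and simple. Vectors are written in
bold, $\cdot$ is the usual dot product on $\F^t$, and $S^\perp$ is the space
of vectors orthogonal to all members of $S$. A \emph{$k$-cycle} is a cycle
with $k$ edges.

\section{Preliminaries}\label{sec:prelim}

All our bounds are proved through the following criterion.

\begin{lemma}[Havet et al.~\cite{HHR26}]\label{lem:vectors}
Let $t\ge1$. A graph $G$ satisfies $\diam(I(G))\le t$ if and only if
\eqref{eq:rep} has a solution $\bm f:V(G)\to\F^t$ for every $\pi:E(G)\to\F$.
\end{lemma}

The next three theorems are needed only for Theorem~\ref{thm:3col}.

\begin{theorem}[Kr\'ol~\cite{Krol72}]\label{thm:krol}
Every $3$-colorable planar graph is a subgraph of a plane triangulation in
which all degrees are even.
\end{theorem}

\begin{theorem}[Stein~\cite{Stein71}]\label{thm:stein}
A plane triangulation with at least four vertices has vertex arboricity $2$ if
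and only if its dual is Hamiltonian.
\end{theorem}

\begin{theorem}[OpenAI~\cite{OpenAI26}; see also Li~\cite{Li26}]\label{thm:barnette}
Every $3$-connected cubic bipartite planar graph is Hamiltonian.
\end{theorem}

When a vertex is deleted during an induction, its neighbors should receive
different vectors, so that its own equations can be solved later. Arana et
al.~\cite{ABBC} enforce this with paths of two edges, and Wang and
Yang~\cite{WY26} with auxiliary vertices. We record the same requirement by a
second kind of edge.

\begin{definition}\label{def:augmented}
An \emph{augmented graph} is a planar graph $\Gamma$ in which each edge is
either \emph{real} or \emph{virtual}, each real edge $e$ has a label
$\pi(e)\in\F$, and no triangle has three real edges. A real edge has
\emph{length} $1$ and a virtual edge has length $2$. Lengths of paths and
cycles, and distances, are measured in this way.
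\end{definition}

A neighbor of a vertex $x$ is \emph{real} or \emph{virtual} according to the
edge that joins it to $x$. Let $r(x)$ and $h(x)$ be the numbers of real and
virtual neighbors. Two real neighbors of $x$ are never joined by a real edge.

We remove a vertex $x$ with $r(x)\le3$ in two ways.
\begin{itemize}
\item The \emph{standard reduction} deletes $x$ and joins every two nonadjacent
real neighbors of $x$ by a virtual edge. The new edges can be drawn along the
deleted ones. The result is an augmented graph in which the real neighbors of
$x$ are pairwise joined by virtual edges.
\item To \emph{merge} a set $R$ of pairwise nonadjacent real neighbors, delete
the virtual edges at $x$, turn the edges from $x$ to the real neighbors outside
$R$ into virtual edges, contract the edges from $x$ to $R$, and keep one edge of
each parallel class. The result is a minor of $\Gamma$. It is an augmented
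graph provided that parallel edges agree in kind and label and that no real
triangle appears. An assignment of values to its vertices is read as an
assignment on $\Gamma-x$ that is constant on $R$.
\end{itemize}

Suppose now that $\Gamma$ is a plane triangulation with at least four vertices.
The neighbors of $x$ form a cycle around $x$, the \emph{link} of $x$. If
$r(x)\ge2$, the real neighbors cut the link into $r(x)$ arcs. The virtual
neighbors on one such arc form a \emph{sector}, which may be empty. Let $s(x)$
be the number of faces at $x$ whose two edges at $x$ are both virtual. A sector
of size $k\ge1$ accounts for $k-1$ of these faces. In all cases
$h(x)\le r(x)+s(x)$.

The following lemma finds a vertex with few constraints near which we can merge
vertices and add edges safely. Working inside an innermost short cycle is a
familiar device from proofs of Gr\"otzsch's theorem; see, for
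example,~\cite{DKT11}.

\begin{lemma}\label{lem:light}
Let $\Gamma$ be an augmented graph that is a plane triangulation with at least
four vertices. Then some vertex $x$ has the following properties, where
$r=r(x)$, $h=h(x)$, and $s=s(x)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Either $r\le1$ and $h\le5$, or $r=2$ and $s\le2$, or $r=3$ and $s\le1$.
If $r=3$, then two virtual neighbors that are consecutive on the link are joined
by a virtual edge.
\item Every triangle through $x$ bounds a face. In particular, two neighbors of
$x$ are adjacent only if they are consecutive on the link.
\item Suppose $r=3$. A virtual neighbor and a real neighbor that are not
consecutive on the link have distance at least $3$ in $\Gamma-x$. The two real
neighbors at the ends of a sector of size $2$ have distance at least $4$ in
$\Gamma-x$.
\item Suppose $r=3$ or $h\ge4$. If $b,b'$ are nonadjacent real neighbors of $x$,
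and a vertex $y\ne x$ is joined to both by real edges, then $\{y\}$ is a sector
with ends $b$ and $b'$.
\end{enumerate}
\end{lemma}

We first choose a disc, then find $x$ inside it by counting angles, and finally
read off (c) and (d) from the minimality of the disc.

\medskip
\begin{proof}
\textbf{Step 1: the disc.}
Call a cycle \emph{short} if it is a triangle or has length at most $5$. A short
cycle other than a triangle is a $4$-cycle with at most one virtual edge, or a
$5$-cycle of real edges. Call a cycle \emph{occupied} if some vertex lies inside
it. The outer triangle is occupied. Let $T$ be an occupied triangle enclosing as
few faces as possible. Among the occupied short cycles in the closed disc
bounded by $T$, let $C$ enclose as few faces as possible, and let $D$ be the
closed disc bounded by $C$. Then
\begin{equation}\label{eq:minimal}
\text{no short cycle in $D$ other than $C$ is occupied.}
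\end{equation}
A triangle through a vertex inside $T$ lies in the closed disc of $T$. By the
choice of $T$ it is not occupied, so it bounds a face. Thus (b) holds for every
vertex inside $C$.

Every chord of $C$, on either side, is virtual, because a real chord would form a
real triangle with two edges of $C$. A chord in $D$ would split $C$ into two
short cycles, one of them occupied. So $D$ contains no chord, and every vertex of
$C$ has a neighbor inside $C$. We call the edges from $C$ to such neighbors
\emph{inner edges}.

\textbf{Step 2: the vertex.}
Give each corner of each face in $D$ an angle, as follows.
\begin{center}
\begin{tabular}{|l|c|}
\hline
edges at the corner & angle\\ \hline
two real edges & $1/4$\\
one real and one virtual edge & $1/8$\\
two virtual edges, third edge of the face real & $1/4$\\
two virtual edges, third edge of the face virtual & $1/6$\\ \hline
\end{tabular}
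\end{center}
The angles of each face add up to $1/2$. Let $\theta(v)$ be the total angle at
$v$. If $C$ has $k$ vertices and $n$ vertices lie inside it, then $D$ has
$2n+k-2$ faces. Hence
\[
\sum_{v\text{ inside }C}\theta(v)=n+\frac{k-2}{2}-\sum_{v\in V(C)}\theta(v).
\]

Suppose first that $\sum_{v\in V(C)}\theta(v)>(k-2)/2$. Then some $x$ inside $C$
has $\theta(x)<1$. Each real edge at $x$ contributes $1/8$ to each of its two
corners, so $\theta(x)\ge r/4+s/6$. This gives $r\le3$, and $s\le5,4,2,1$ for
$r=0,1,2,3$, respectively. If $r=3$, a corner between two virtual edges cannot
have angle $1/4$. Thus (a) holds.

Suppose next that $\sum_{v\in V(C)}\theta(v)\le(k-2)/2$. Every vertex of $C$ has
at least two corners in $D$, and so has $\theta\ge1/4$. Hence $k\ne3$. If $k=4$,
every vertex of $C$ has exactly two corners, both of angle $1/8$. Then all edges
of $C$ are of one kind, hence real, and each vertex of $C$ has a single inner
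edge, which is virtual. If $k=5$, all edges of $C$ are real. A vertex of $C$ then
has $\theta\ge1/4+1/6$ unless it has a single inner edge and this edge is
virtual. Since $5/4+2/6>3/2$, at most one vertex of $C$ has
$\theta\ge1/4+1/6$.

In both cases, all vertices of $C$ with at most one exception have a single inner
edge, which is virtual. At such a vertex the two faces of $D$ share their vertex
off $C$. Going around $C$, we see that all $k$ faces of $D$ along $C$ contain one
vertex $x$ inside $C$. These faces fill $D$, so $x$ has degree $k\le5$ and
$r\le1$. Again (a) holds.

\textbf{Step 3: short paths.}
Any two vertices of $C$ are joined by an arc of $C$ of length at most $2$. A path
between two vertices of $C$ that runs outside $D$ has length at least $2$, since
chords are virtual. Therefore every path in $\Gamma-x$ between two neighbors of
$x$ can be replaced by a path in $D-x$ that is no longer.

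Let $P$ be a path in $D-x$ between neighbors $u,v$ of $x$, and suppose that $P$
forms a short cycle with $xu$ and $xv$. This cycle is not occupied, by
\eqref{eq:minimal}. So the edges at $x$ that enter its interior end on $P$. In
other words,
\begin{equation}\label{eq:arc}
\text{$P$ contains all vertices of one of the two $u$--$v$ arcs of the link.}
\end{equation}

We prove (c). Let $a$ be a virtual neighbor and $b$ a real neighbor, not
consecutive on the link, and let $P$ be an $a$--$b$ path in $D-x$ of length at
most $2$. By \eqref{eq:arc}, $P$ is an arc $acb$ of the link with two real edges.
Since $cb$ is real, $c$ is a virtual neighbor of $x$. Since $ac$ is real, this
contradicts (a). Now let $b,b'$ be the ends of a sector $\{a,a'\}$, and let $P$ be
a $b$--$b'$ path in $D-x$ of length at most $3$. If $P$ contains $a$ and $a'$, then
it has three real edges and the middle one is $aa'$, contrary to (a). Otherwise
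$P$ contains the third real neighbor of $x$. That vertex has distance at least $2$
from each of $b$ and $b'$, which is again a contradiction.

We prove (d). If $y\in D$, the real edges $by$ and $b'y$ lie in $D$. As $b$ and
$b'$ are nonadjacent, \eqref{eq:arc} shows that $byb'$ is an arc of the link. The
edge $yb$ is real, so $y$ is a virtual neighbor and $\{y\}$ is a sector. If
$y\notin D$, then $b$ and $b'$ are nonadjacent vertices of $C$. Both $b$--$b'$ arcs
of $C$ then have length $2$ or $3$, so both form short cycles with the path
$bxb'$. By \eqref{eq:minimal}, $x$ is the only vertex inside $C$, and its link is
$C$. Every other vertex of $C$ is joined to $b$ or $b'$ by a real edge, and so is a
virtual neighbor of $x$. Hence $r=2$ and $h\le3$, contrary to the hypothesis of
(d).
\end{proof}

\section{Inversion Diameter and Vertex Arboricity}\label{sec:forests}

The proof of Theorem~\ref{thm:forests} has two parts. Three coordinates satisfy
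the equations between the two forests, up to an error of the form $w(u)+w(v)$.
Four more coordinates remove this error and, at the same time, satisfy the
equations inside both forests. The first part is the following lemma, in which
the virtual edges serve only to make the induction work.

\begin{lemma}\label{lem:bipartite}
Let $\Gamma$ be an augmented graph with a partition $V(\Gamma)=A\cup B$ such that
an edge is real exactly when it joins $A$ to $B$. Then there are maps
$\bm\varphi:V(\Gamma)\to\F^3$ and $w:V(\Gamma)\to\F$ such that
\begin{align*}
\bm\varphi(u)\cdot\bm\varphi(v)+w(u)+w(v)&=\pi(uv)
 &&\text{for every real edge }uv,\\
\bm\varphi(u)&\ne\bm\varphi(v)&&\text{for every virtual edge }uv.
\end{align*}
\end{lemma}

A vertex with three real neighbors may have only two possible vectors. If its
virtual neighbors could exclude both, we merge real neighbors. This lowers the
number of different equations at the vertex.

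\medskip
\begin{proof}
We use induction on the number of vertices, the empty graph being trivial. If
$\Gamma$ has at most three vertices, let $x$ be any of them. Otherwise add edges
until $\Gamma$ is a triangulation; a new edge is real, with label $0$, if it
joins $A$ to $B$, and is virtual otherwise. Then take $x$ from
Lemma~\ref{lem:light}.

Adding $1$ to the labels of all real edges at a vertex $b$ is compensated by
adding $1$ to $w(b)$. So we may assume that all real edges at $x$ have label $0$.
Given a solution on $\Gamma-x$, call $\bm z\in\F^3$ a \emph{candidate} if there is
$c\in\F$ with
\begin{equation}\label{eq:candidate}
\bm z\cdot\bm\varphi(b)+c=w(b)\qquad\text{for every real neighbor $b$ of $x$.}
\end{equation}
The solution extends to $x$ if some candidate differs from $\bm\varphi(a)$ for all
virtual neighbors $a$.

Suppose that $\bm\varphi$ takes $j\le3$ values on the real neighbors, and that
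real neighbors with equal $\bm\varphi$ have equal $w$. The $j$ distinct vectors
$(\bm\varphi(b),1)\in\F^4$ are linearly independent. Therefore
\begin{equation}\label{eq:count}
\text{there are $8,\ 8,\ 4,\ 2$ candidates for $j=0,\ 1,\ 2,\ 3$, respectively.}
\end{equation}
The standard reduction and the induction hypothesis give such a solution with
$j=r(x)$. By \eqref{eq:count}, this finishes the proof if $\Gamma$ has at most
three vertices or if $r(x)\le1$. Assume from now on that $\Gamma$ has at least
four vertices and $r(x)\in\{2,3\}$. Then $h(x)\le4$ by Lemma~\ref{lem:light}(a).

Suppose that $\{a\}$ is a sector with ends $b,b'$. The edges $ab$ and $ab'$ are
real, since $a$ is in the same part as $x$. Call $a$ \emph{harmless} if
$\pi(ab)\ne\pi(ab')$. In that case
\[
\bm\varphi(a)\cdot\bigl(\bm\varphi(b)+\bm\varphi(b')\bigr)=w(b)+w(b')+1,
\]
so $\bm\varphi(a)$ is not a candidate. Let $h'$ be the number of virtual neighbors
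that are not harmless. By \eqref{eq:count}, the standard reduction succeeds unless
$r(x)=2$ and $h'=4$, or $r(x)=3$ and $h'\ge2$.

In these remaining cases, let $b,b'$ be the ends of any sector that contains a
vertex which is not harmless. They are not consecutive on the link: this is clear
if $r(x)=3$, and if $r(x)=2$ both sectors are nonempty because $h(x)=4$ and
$s(x)\le2$. So $b$ and $b'$ are nonadjacent, by Lemma~\ref{lem:light}(b). Let
$y\ne x$ be a common neighbor of $b$ and $b'$. If $y$ is in their part, both edges
are virtual. Otherwise both are real, and $\{y\}$ is a sector with ends $b,b'$ by
Lemma~\ref{lem:light}(d). This $y$ is not harmless: for $r(x)=3$ there is only one
sector with these ends, and for $r(x)=2$ no vertex is harmless. Thus
$\pi(yb)=\pi(yb')$. Consequently $b$ and $b'$ can be merged, and the smaller graph
again satisfies the hypothesis of the lemma.

\textit{\textbf{Case 1}: $r(x)=2$ and $h'=4$.} Merge the two real neighbors and
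apply induction. Then $j=1$, and there are $8>h'$ candidates.

\textit{\textbf{Case 2}: $r(x)=3$ and $h'\in\{2,3\}$.} Merge one pair $b,b'$ as
above. The merged vertex has a virtual edge to the third real neighbor, so $j=2$.
There are $4>h'$ candidates.

\textit{\textbf{Case 3}: $r(x)=3$ and $h'=4$.} The sectors have sizes $2,1,1$, and
no vertex is harmless. The argument above applies to all three pairs of real
neighbors, so we may merge all three. Then $j=1$, and there are $8>h'$ candidates.

In each case the solution extends to $x$.
\end{proof}

For the second part we use the vectors $\bm p_i,\bm q_i$ from the proof of the
main theorem of Wang and Yang~\cite{WY26}. Here they are attached to two forests
instead of to the classes of an acyclic coloring.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Let $V(G)=A\cup B$, where $G[A]$ and $G[B]$ are forests, and fix $\pi:E(G)\to\F$.

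\textbf{Step 1.} Apply Lemma~\ref{lem:bipartite} to the spanning subgraph formed
by the edges between $A$ and $B$, all of them real. We obtain $\bm\varphi$ and $w$
with
\[
\bm\varphi(u)\cdot\bm\varphi(v)+w(u)+w(v)=\pi(uv)
\qquad(u\in A,\ v\in B,\ uv\in E(G)).
\]

\textbf{Step 2.} Choose $\tau:V(G)\to\F$ such that
\[
\tau(u)+\tau(v)=1+\pi(uv)+\bm\varphi(u)\cdot\bm\varphi(v)
\]
on every edge of $G[A]$ and of $G[B]$. These equations can be solved outward from
a root of each tree. In $\F^4$ put
\[
\bm p_1=(0,1,0,0),\quad \bm p_2=(0,0,0,1),\quad
\bm q_1=(1,1,0,0),\quad \bm q_2=(0,0,1,1).
\]
Then $\bm q_i\cdot\bm q_j=0$ and
$\bm p_i\cdot\bm p_j=\bm p_i\cdot\bm q_j=\delta_{ij}$. Define
\[
\bm g(v)=
\begin{cases}
\bm p_1+\tau(v)\,\bm q_1+w(v)\,\bm q_2,& v\in A,\\
\bm p_2+w(v)\,\bm q_1+\tau(v)\,\bm q_2,& v\in B.
\end{cases}
\]
If $u$ and $v$ lie in different parts, then $\bm g(u)\cdot\bm g(v)=w(u)+w(v)$. If
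they lie in the same part, then $\bm g(u)\cdot\bm g(v)=1+\tau(u)+\tau(v)$. In both
cases $\bm f=(\bm\varphi,\bm g):V(G)\to\F^7$ satisfies \eqref{eq:rep}, and
Lemma~\ref{lem:vectors} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3col}]
We may assume that $G$ has at least four vertices. By Theorem~\ref{thm:krol}, $G$
is a subgraph of a triangulation with even degrees. The dual of this triangulation
is $3$-connected, cubic, and bipartite, so it is Hamiltonian by
Theorem~\ref{thm:barnette}. Theorem~\ref{thm:stein} gives $\va(G)\le2$, and
Theorem~\ref{thm:forests} completes the proof.
\end{proof}

\section{Planar Graphs of Girth Five and Four}\label{sec:girth}

A strong ordering, as used in~\cite{HHR26,WY26}, is chosen without looking at the
labels. The reductions in this section depend on the labels. For girth five, this
leaves only one kind of problematic vertex, which we remove together with a
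neighbor. For girth four, it tells us when to merge two vertices and when to add an
edge.

\subsection{Girth at least five}

We use a labeled version of the plane constraint systems of Wang and
Yang~\cite{WY26}. Recall that a linear system
$\bm z\cdot\bm f(v)=\pi_v$ $(v\in N)$ over $\F$ is solvable if and only if no set
$S\subseteq N$ has $\sum_{v\in S}\bm f(v)=\bm0$ and $\sum_{v\in S}\pi_v=1$.

\begin{definition}\label{def:system}
A \emph{labeled constraint system} is a planar graph $P$ with a labeling
$\pi:E(P)\to\F$ and a partition $V(P)=X\cup Y$, where $Y$ is an independent set of
vertices of degree $2$ or $3$. Edges inside $X$ are \emph{direct}. For $y\in Y$, a
set $S\subseteq N(y)$ is \emph{odd at $y$} if $\sum_{v\in S}\pi(vy)=1$. A
\emph{solution} is a map $\bm f:X\to\F^4\setminus\{\bm0\}$ such that
$\bm f(u)\cdot\bm f(v)=\pi(uv)$ on every direct edge, and
$\sum_{v\in S}\bm f(v)\ne\bm0$ whenever $S$ is odd at some $y\in Y$.
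\end{definition}

For $v\in X$, let $q(v)$ be the number of direct edges at $v$. Let $W(v)$ be the
number of pairs $(y,S)$ such that $S$ is odd at $y$, $v\in S$, and $|S|\ge2$. Once
the other members of $S$ have vectors, such a pair \emph{forbids} one vector at
$v$. Whenever we delete vertices or edges, we also discard the vertices of $Y$
whose degree drops below $2$. This loses nothing, as odd sets of size one are
satisfied by nonzero vectors.

\begin{theorem}\label{thm:system}
Every labeled constraint system of girth at least $5$ has a solution.
\end{theorem}

Euler's formula shows that the average of $3q(v)+W(v)$ is less than $10$. We show
that in a minimal counterexample this average is at least $10$.

\medskip
\begin{proof}
Take a counterexample $P$ with $|X|$ minimum; then $X\ne\emptyset$. Put
$c(v)=3q(v)+W(v)$ for $v\in X$. Let $e$ be the number of direct edges, and let $n_i$
be the number of vertices of degree $i$ in $Y$. A vertex of degree $2$ in $Y$
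contributes at most $2$ to $\sum_vW(v)$. A vertex of degree $3$ contributes
$0,7,4$, or $3$ when $0,1,2$, or $3$ of its edges have label $1$. Since $P$ is planar
and has girth at least $5$, we have $3|E(P)|<5|V(P)|$, that is,
$3e+n_2+4n_3<5|X|$. Hence
\begin{equation}\label{eq:average}
\sum_{v\in X}c(v)\le6e+2n_2+7n_3<10|X|.
\end{equation}

Consider the vertices $v\in X$ whose direct edges all have label $0$. Call such a
vertex \emph{tight} if $(q(v),W(v))=(2,3)$, and \emph{fragile} if
$(q(v),W(v))=(3,1)$. For any $v\in X$, let $m(v)$ be the number of tight vertices
joined to $v$ by a direct edge.

Let $x$ be tight, and let $F$ be the set of at most three vectors forbidden at $x$.
Say that nonzero vectors $\bm u,\bm u'$ \emph{block} $x$ if every nonzero vector
orthogonal to both lies in $F$. Then $\bm u\ne\bm u'$, because $\{\bm u\}^\perp$ has
seven nonzero vectors. It follows that $F=\{\bm u,\bm u'\}^\perp\setminus\{\bm0\}$.
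Thus
\begin{equation}\label{eq:block}
\text{if $\bm u,\bm u'$ block $x$, they are distinct elements of the $3$-set }
F^\perp\setminus\{\bm0\}.
\end{equation}

\textbf{Step 1.} \emph{If $c(v)-m(v)\le9$, then either $v$ is tight and $m(v)=0$, or
$v$ is fragile and $m(v)=1$.}

Let $x_1,\dots,x_m$ be the tight direct neighbors of $v$, where $m=m(v)$. Put
$q'=q(v)-m$ and $W'=W(v)+2m$. Then $3q'+W'\le9$. Delete $x_1,\dots,x_m$ and the
edges from $v$ to $Y$. Move $v$ to $Y$ if $q'\in\{2,3\}$, and delete it if $q'\le1$.
The new system is a subgraph of $P$ with smaller $X$, so it has a solution. In this
solution the $q'$ remaining direct equations of $v$ are consistent. They have at
least $2^{4-q'}-1$ nonzero solutions, and at least $2^{4-q'}$ if some label is $1$.

By the girth condition, the $x_i$ are pairwise nonadjacent, and no vertex of $Y$ is
adjacent to two of $v,x_1,\dots,x_m$. So the forbidden vectors at all these vertices
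are already determined, as is the vector of the second direct neighbor of each $x_i$.
By \eqref{eq:block}, at most two choices of $\bm f(v)$ block a given $x_i$. Hence the
solution extends to $P$ as soon as $\bm f(v)$ avoids a certain set of at most $W'$
vectors.

For $q'=0,1,2,3$ we have $W'\le9,6,3,0$, while there are at least $15,7,3,1$ choices.
The extension can therefore fail only if $q'=2$, $W'=3$, and both remaining labels are
$0$. The edges $vx_i$ also have label $0$, and $W'=3$ forces $m\le1$. This proves the
claim.

\textbf{Step 2.} \emph{No tight vertex has two fragile direct neighbors.}

Suppose that $x$ is tight and its direct neighbors $b,b'$ are fragile. Delete
$x,b,b'$ and take a solution of the remaining system. By the girth condition, $b$ and
$b'$ are nonadjacent, and no vertex of $Y$ is adjacent to two of $x,b,b'$. The vector
of $b$ must be nonzero, be orthogonal to two given vectors, and avoid one forbidden
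vector. So there is a set $L$ of at least two choices for $b$ and, independently, a
set $L'$ of at least two choices for $b'$. As the solution does not extend, every pair
in $L\times L'$ blocks $x$. By \eqref{eq:block}, $L$ and $L'$ are disjoint subsets of
a set of size $3$. This is impossible.

\textbf{Step 3.} Give each $v\in X$ the charge $c(v)$. Every vertex that is neither
tight nor fragile sends $1$ to each of its tight direct neighbors, and keeps at least
$10$ by Step~1. A fragile vertex has charge $10$ and sends nothing. A tight vertex has
charge $9$, and it has no tight direct neighbor by Step~1. By Step~2 it receives at
least $1$. All final charges are at least $10$, contrary to \eqref{eq:average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth5}]
For any labeling of $G$, apply Theorem~\ref{thm:system} with $X=V(G)$ and
$Y=\emptyset$. Lemma~\ref{lem:vectors} then gives $\diam(I(G))\le4$.
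\end{proof}

\subsection{Girth four}

We return to augmented graphs. In dimension $5$, a vertex with three real neighbors
may have only four solutions to its equations, and one of them may be zero. Its
virtual neighbors can forbid up to five vectors. Lemma~\ref{lem:light}(c) gives us
room to repair this. Call a triangle \emph{virtual} if its three edges are virtual.

\begin{theorem}\label{thm:augmented}
Every augmented graph $\Gamma$ has a map $\bm f:V(\Gamma)\to\F^5\setminus\{\bm0\}$
such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bm f(u)\cdot\bm f(v)=\pi(uv)$ for every real edge $uv$;
\item $\bm f(u)\ne\bm f(v)$ for every virtual edge $uv$;
\item $\bm f(u)+\bm f(v)+\bm f(y)\ne\bm0$ for every virtual triangle $uvy$.
\end{enumerate}
\end{theorem}

The new idea in the proof is to add a real edge whose label prevents a forbidden
vector from being a solution at the deleted vertex.

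\medskip
\begin{proof}
We use induction on the number of vertices, the empty graph being trivial. If $\Gamma$
has at most three vertices, let $x$ be any of them. Otherwise add virtual edges until
$\Gamma$ is a triangulation, which only strengthens the requirements, and take $x$ from
Lemma~\ref{lem:light}. Given a valid map $\bm f$ on $\Gamma-x$, put
\begin{align*}
\Omega&=\{\bm z\in\F^5:\ \bm z\cdot\bm f(b)=\pi(xb)
   \text{ for every real neighbor $b$ of $x$}\},\\
F&=\{\bm f(a):\ xa\text{ is virtual}\}\cup
   \{\bm f(a)+\bm f(a'):\ xaa'\text{ is a virtual triangle}\}.
\end{align*}
Any vector of $\Omega\setminus(F\cup\{\bm0\})$ extends $\bm f$ to $x$. After the
standard reduction, (ii) and (iii) make the vectors of the real neighbors linearly
independent, so $|\Omega|=2^{5-r(x)}$.

If $\Gamma$ has at most three vertices, then $|\Omega|\ge8$ and $|F|\le3$, and we are
done. Otherwise Lemma~\ref{lem:light}(b) gives $|F|\le h(x)+s(x)$.

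\textit{\textbf{Case 1}: $r(x)\le2$.} Use the standard reduction. If $r(x)\le1$, then
$|F|\le10$ and $|\Omega|\ge16$. If $r(x)=2$, then $|F|\le4+2=6$ and $|\Omega|=8$.

\textit{\textbf{Case 2}: $r(x)=3$ and $s(x)=0$.} Here $|F|\le h(x)\le3$. The standard
reduction gives $|\Omega|=4$, which suffices unless $h(x)=3$ and all real edges at $x$
have label $0$. In that situation the link is a $6$-cycle on which real and virtual
neighbors alternate. Let $a$ be a virtual neighbor, and let $b$ be the real neighbor
opposite to it. Instead of the standard reduction, delete $x$ and add a real edge $ab$
with label $1$. By Lemma~\ref{lem:light}(c), the result is an augmented graph. Apply
induction to it. The equations of $x$ are homogeneous, so $|\Omega|\ge4$. Since
$\bm f(a)\cdot\bm f(b)=1$, we have $\bm f(a)\notin\Omega$. Thus at most three vectors of
$\Omega$ lie in $F\cup\{\bm0\}$.

\medskip
It remains to treat $r(x)=3$ and $s(x)=1$. The link then contains an arc $b\,a\,a'\,b'$,
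where $\{a,a'\}$ is a sector. Let $b''$ be the third real neighbor. The other two sectors
have size at most one. So $F$ consists of $\bm f(a)$, $\bm f(a')$, $\bm f(a)+\bm f(a')$,
and at most two further vectors.

\textit{\textbf{Case 3}: $\pi(xb)=\pi(xb')$.} Merge $b$ and $b'$. By
Lemma~\ref{lem:light}(c), their distance in $\Gamma-x$ is at least $4$. Hence they are
nonadjacent, all parallel edges that arise are virtual, and no real triangle arises. The
virtual edges and virtual triangles of $\Gamma-x$ remain virtual edges and virtual
triangles. Induction therefore gives a valid map on $\Gamma-x$ with
$\bm f(b)=\bm f(b')\ne\bm f(b'')$. The equations from $b$ and $b'$ coincide, so
$|\Omega|=8$, whereas $|F\cup\{\bm0\}|\le6$.

\textit{\textbf{Case 4}: $\pi(xb)\ne\pi(xb')$.} By symmetry, let $\pi(xb)=0$ and
$\pi(xb')=1$. Perform the standard reduction, and also add a real edge $a'b$ with label
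$1$. The new edges are pairwise noncrossing chords of the link, so planarity is
preserved. By Lemma~\ref{lem:light}(c), the result is an augmented graph. Induction gives
$|\Omega|=4$, and $\bm0\notin\Omega$ because $\pi(xb')=1$. Every vector of $\Omega$ is
orthogonal to $\bm f(b)$. Since $\bm f(a')\cdot\bm f(b)=1$, only one of $\bm f(a)$,
$\bm f(a')$, and $\bm f(a)+\bm f(a')$ is orthogonal to $\bm f(b)$. Hence
$|\Omega\cap F|\le3$.

In every case $\Omega\setminus(F\cup\{\bm0\})$ is nonempty, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth4}]
A triangle-free planar graph with any labeling is an augmented graph in which all edges are
real. Theorem~\ref{thm:augmented} solves \eqref{eq:rep} in $\F^5$, so $\diam(I(G))\le5$ by
Lemma~\ref{lem:vectors}.
\end{proof}

\end{document}
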